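\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newenvironment{proof}{\par\noindent{\it Proof:\ }}{\hfill$\Box$\par\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathcal G}
\newcommand{\Oh}{\hat{\mathcal O}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\id}{\mathrm{id}}

\title{\Large\bf Abelian and solvable groups of germs of analytic diffeomorphisms in $(\C^n,0)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a dicritic germ of diffeomorphism of $(\C^n,0)$, $n\ge2$. With no genericity assumption, we determine its centralizer among the germs tangent to the identity. It is infinite cyclic if the infinitesimal generator of $F$ diverges, and a finite dimensional vector group if the generator converges. This gives the exact condition for all abelian groups of such germs that contain $F$ to lie in a one-parameter group. We also prove that every solvable group of germs of diffeomorphisms of $(\C^n,0)$ has derived length at most $2n+1$. This bound is optimal for every $n\ge2$, and was known only for $n\le5$.
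\end{abstract}

\section{Introduction}

In one complex variable, algebraic hypotheses on a group of germs of diffeomorphisms are very restrictive. Solvable groups are metabelian (see \cite{IY}). By the work of Baker \cite{Ba}, Liverpool \cite{Li} and \'Ecalle \cite{Ec}, the germs tangent to the identity that commute with a given nontrivial one form either a cyclic group or a holomorphic flow.

Brochero Mart\'{\i}nez \cite{Br} studied both questions in $(\C^2,0)$. Let $\Diff_1(\C^n,0)$ be the group of analytic germs tangent to the identity. An element $F$ is called \emph{dicritic} if
$$F(z)=z+f(z)z+O(|z|^{k+2}),$$
where $f\ne0$ is a homogeneous polynomial of degree $k\ge1$. Write $F=\exp X$, where $X$ is a formal vector field. Theorem 4.3 of \cite{Br} states that an abelian subgroup of $\Diff_1(\C^2,0)$ containing $F$ lies in $\{\exp tX\mid t\in\C\}$, provided that the first two homogeneous terms of $X$ satisfy a coprimality condition. Martelo and Sc\'ardua \cite{MS} studied formal groups in dimension $n$ under the analogous condition. They also showed that nilpotent groups tangent to the identity with a dicritic element are abelian. Centralizers of holomorphic vector fields are studied by Cerveau and Lins Neto \cite{CL}.

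For solvable groups, \cite{Br} bounds the derived length by $7$ in dimension two. Martelo and Rib\'on \cite{MR} obtained the bound $\rho(n)+2n-1$, where $\rho(n)$ is the optimal bound for linear groups. Rib\'on \cite{Ri} constructed groups of length $2n+1$ for every $n\ge2$ and proved that this is the maximum for $n\le5$. This is still the range recorded in \cite{FH}.

Here we give the optimal form of both results of \cite{Br}, in every dimension $n\ge2$. Section 2 contains notation and the results that we quote.

In section 3 we bound the derived length of a finite solvable group acting on a line bundle over a unirational variety. This controls the action of a group of germs on fields of first integrals of any dimension, which is the difficulty that limits \cite{Ri} to $n\le5$. In section 4 we deduce the following.

\medskip\noindent{\bf Theorem \ref{solv}} {\it Every solvable group of analytic or formal diffeomorphisms of $(\C^n,0)$ has derived length at most $2n+1$. For every $n\ge2$ this value is attained.}
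\medskip

In sections 5 and 6 we consider a dicritic germ $F=\exp X$ and its centralizer $\mathcal Z(F)$ in $\Diff_1(\C^n,0)$. Let $\mathfrak z$ be the space of formal vector fields of the form $hX$, where $h$ is a formal meromorphic function with $X(h)=0$. Let $\mu$ be the order at $0$ of the greatest common divisor of the components of $F-\id$.

\medskip\noindent{\bf Theorem \ref{cent}} {\it If $X$ diverges, then $\mathcal Z(F)$ is generated by $\exp(X/q)$ for some integer $q\ge1$. If $X$ converges, then all elements of $\mathfrak z$ converge and $\exp:\mathfrak z\to\mathcal Z(F)$ is a group isomorphism. Moreover $1\le\dim\mathfrak z\le\binom{n-1+\mu}{\mu}$.}

\medskip\noindent{\bf Corollary \ref{one}} {\it Every abelian subgroup of $\Diff_1(\C^n,0)$ containing $F$ lies in $\{\exp tX\mid t\in\C\}$, except when $X$ converges and has a nonconstant meromorphic first integral $h$ with $hX$ holomorphic. In that case $\mathcal Z(F)$ is a counterexample. The exception does not occur if the fixed set of $F$ contains no hypersurface through $0$.}
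\medskip

The coprimality conditions of \cite{Br,MS} imply this last hypothesis. We end with an example showing that the dichotomy of Theorem \ref{cent} fails for germs that are not dicritic, even for their fractional iterates.

\section{Preliminaries}

Let $\Oh=\C[[z_1,\dots,z_n]]$ and let $K$ be its field of fractions. For $f\in K^*$, the initial form $\ini(f)$ is a homogeneous rational function, whose degree we denote by $\nu(f)$. We regard formal diffeomorphisms as automorphisms of $K$ and formal vector fields as derivations of $K$. All subfields contain $\C$. We write $\G^{(j)}$ for the derived series of a group and $\ell(\G)$ for its derived length.

A formal diffeomorphism $\varphi$ is \emph{unipotent} if its linear part is. It then equals $\exp X$ for a unique formal vector field $X=\log\varphi$ with nilpotent linear part, and the coefficients of $\varphi^t=\exp tX$ are polynomials in $t$ (see \cite{MR}). Therefore an algebraic identity involving such flows and their derivatives holds for all $t$ if it holds for $t\in\Z$. It can then be differentiated at $t=0$.

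\begin{lem}\label{log}
Let $\varphi=\exp X$ and $\psi=\exp Y$ be unipotent, and let $M\subset K$ be a subfield invariant under $\varphi^{\pm1},\psi^{\pm1},X,Y$. Then $\varphi=\psi$ on $M$ if and only if $X=Y$ on $M$. If $\varphi$ and $\psi$ commute on $M$, so do $X$ and $Y$.
\end{lem}
\begin{proof}
Let $f=a/b\in M$ with $a,b\in\Oh$, and put $\Delta_t=\varphi^t(a)\psi^t(b)-\psi^t(a)\varphi^t(b)$. If $\varphi=\psi$ on $M$, then $\Delta_t$ vanishes for $t\in\Z$, hence identically, and differentiation gives $Xf=Yf$. If $X=Y$ on $M$, then $X^jf=Y^jf$ for all $j$. Thus the Taylor series of $\Delta_t$ in $t$ vanishes, and $\Delta_1=0$.

If $\varphi,\psi$ commute on $M$, the first statement gives $\psi^jXf=X\psi^jf$ for $j\in\Z$. Differentiating, we get $YXf=XYf$.
\end{proof}

We need the following consequence of Newman's computation of the optimal bounds for linear groups.

\begin{teo}[Newman \cite{Ne}]\label{newman}
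A solvable linear group of degree $d$ over any field has length at most $\rho(d)$, where $\rho(1)=1$, $\rho(2)=4$ and $\rho(d)\le2d-1$ for $d\ge3$. If it is completely reducible and $d\ge4$, its length is at most $d+1$.
\end{teo}

A field is \emph{unirational} if it embeds over $\C$ in a field of rational functions. A finite group of automorphisms of such a field acts regularly on some smooth projective model $Y$. This model is rationally connected, and $\chi(Y,\mathcal O_Y)=1$.

\begin{teo}[Koll\'ar--Zhuang {\cite[\S3]{KZ}}]\label{kz}
An abelian $p$-group acting faithfully on a smooth projective rationally connected complex variety of dimension $m$ has rank at most $pm/(p-1)$.
\end{teo}

We also use two classical facts. First, a solvable subgroup of $PGL_2$ over a field of characteristic $0$ is metabelian or isomorphic to $S_4$. Second (Taketa), if a finite $p$-group $P$ has a complex representation whose irreducible constituents have degree at most $p^j$, then $P^{(j+1)}$ acts trivially in it.

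\section{Finite Groups}

\begin{defi}
A finite group $\Gamma$ belongs to the class $\mathcal C_m$ if it acts faithfully by $\C$-automorphisms on a field $M(t)$, preserving $M$ and the line $Mt$. Here $M$ is unirational of transcendence degree at most $m$, and $t$ is transcendental over $M$.
\end{defi}

The kernel $Z$ of the action on $M$ multiplies $t$ by roots of unity, so it is cyclic and central. The class $\mathcal C_m$ is closed under subgroups. It is also closed under quotients. Indeed, let $N$ be normal in $\Gamma$ and $s=|N\cap Z|$. By Hilbert's Theorem 90 there is an $N$-invariant $t'\ne0$ in $Mt^s$. Then $\Gamma/N$ acts faithfully on $M(t)^N=M^N(t')$ and preserves $M^Nt'$.

For a prime $p$ put $e=\lfloor m/(p-1)\rfloor$. Every subquotient of $\Gamma/Z$ acts faithfully on a subfield of $M$. By Theorem \ref{kz},
\begin{equation}\label{rank}
\text{every abelian $p$-subquotient of $\Gamma/Z$ has rank at most $m+e$.}
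\end{equation}

The next lemma combines the use of Todd denominators in \cite{KZ} with the relation between generic torsors and degrees of representations found in \cite{KM}. Haution \cite{Ha} has closely related results on $p$-groups and their derived length, and we claim no priority for this step.

\begin{lem}\label{degree}
Let $P\in\mathcal C_m$ be a $p$-group and $C$ a central subgroup of order $p$. Then $P$ has an irreducible complex representation of degree at most $p^e$ that is nontrivial on $C$. In particular $\ell(P)\le e+1$.
\end{lem}
\begin{proof}
If $C$ acts trivially on $M$, let $E=Mt$. Otherwise let $E\subset M$ be the eigenspace of a nontrivial character of $C$. In both cases $E$ is a line over $M^C$ with a semilinear action of $P$, and $C$ acts on it by a nontrivial character $\omega$. Let $Y$ be a smooth projective $P$-equivariant model of $M^C$. Take the coherent sheaf generated by the orbit of a nonzero vector of $E$. Its double dual is a $P$-equivariant line bundle $L$ on which $C$ acts by $\omega$.

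Let $V$ be a faithful representation of $P/C$. By Galois descent for the diagonal action, $Y_{\C(V)}$ comes from a smooth projective variety $Y'$ over $\C(V)^P$, with $\chi(Y',\mathcal O_{Y'})=1$. The exponent of $p$ in the denominator of the $j$-th Todd polynomial is $\lfloor j/(p-1)\rfloor$ \cite[Lemma 1.7.3]{Hi}. By Riemann--Roch, $Y'$ has a zero-cycle whose degree is not divisible by $p^{e+1}$. Hence it has a closed point whose degree $\delta$ is not divisible by $p^{e+1}$.

This point gives an invariant subscheme of length $\delta$ of $Y_{\C(V)}$. The sections of $L$ over it form a $\C(V)$-space of dimension $\delta$ with a semilinear action of $P$. Let $\Lambda$ be the $\C[V]$-module generated by the orbits of the vectors of a basis. Taking the derived fibre at $0\in V$, we have
$$\delta=\sum_i(-1)^i\dim_\C\operatorname{Tor}_i^{\C[V]}(\Lambda,\C).$$
Each Tor is a representation of $P$ on which $C$ acts by $\omega$. Some irreducible constituent therefore has degree not divisible by $p^{e+1}$. That degree is a power of $p$, so it is at most $p^e$.

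If $P^{(e+1)}\ne1$, we could choose $C\subset P^{(e+1)}$, contradicting Taketa's theorem.
\end{proof}

\begin{lem}\label{linear}
Let $Q\subset GL_r(\F_p)$ be solvable and irreducible.
\begin{enumerate}
\item[a)] If $p=r=3$, then $\ell(Q)\le3$.
\item[b)] If $p=2$, then $\ell(Q)\le\lceil r/2\rceil+1$, except possibly in the following case: $r=6$, $Q$ has a nonabelian normal subgroup $B$ of order $27$, and the action on $B/Z(B)$ identifies $Q/B$ with $SL_2(\F_3)$ or $GL_2(\F_3)$. In that case $\ell(Q)\le6$.
\end{enumerate}
\end{lem}
\begin{proof}
We first recall Suprunenko's description of primitive groups \cite{Su}. Let $Q$ be primitive and $A$ a maximal abelian normal subgroup. By Clifford's theorem $A$ spans a field $\F_{p^a}$, so it is cyclic of order prime to $p$. Let $B/A$ be maximal among the abelian subgroups of $C_Q(A)/A$ that are normal in $Q/A$. The two maximality conditions give $Z(B)=A$ and $C_Q(B)=A$.

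The commutator is then a nondegenerate alternating pairing on $B/A$ with values in $A$. Thus $|B/A|=s^2$, and the prime factors of $s$ divide $|A|$. The Sylow subgroups of $B/A$ are elementary, since otherwise a suitable power of one of them would be nontrivial and isotropic, and would enlarge $A$. The span of $B$ is a matrix algebra of degree $s$ over $\F_{p^a}$, so $as$ divides $r$. Finally, an automorphism of $B$ that is trivial on $A$ and $B/A$ is inner. Hence $Q/B$ embeds in $\Aut(A)\times\Aut(B/A)$. In particular $\ell(Q)\le2$ if $s=1$.

a) Either $Q$ is monomial, or it is primitive with $s=1$.

b) We use induction on $r$. Suppose that $Q$ permutes $t\ge2$ blocks of dimension $r_1$. Then $r_1\ge2$, since monomial groups over $\F_2$ are reducible. If $Q_1$ is the irreducible group induced on a block, then $\ell(Q)\le\ell(Q_1)+t-1$. This is at most $\lceil r_1/2\rceil+t\le\lceil r/2\rceil+1$, or at most $t+5\le3t+1$ if $Q_1$ is exceptional.

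Now let $Q$ be primitive with $s>1$. Then $s$ is odd, $a\ge2$ and $r\ge2s$. If $j$ is the largest exponent in the prime factorization of $s$, then $\ell(Q)\le2+\rho(2j)$. For $j\ge2$ this is at most $4j+1\le3^j\le r/2$. For $j=1$ it equals $6$, which suffices if $r\ge10$.

The remaining case is $r=6$, $s=|A|=3$. Since $A=B'$, the group $Q/B$ acts faithfully on $B/A$. If $\ell(Q)>4$, then $Q/B$ is a non-metabelian subgroup of $GL_2(\F_3)$, so it contains $SL_2(\F_3)$.
\end{proof}

\begin{teo}\label{finite}
Every solvable group $\Gamma\in\mathcal C_m$ satisfies $\ell(\Gamma)\le2m+2$.
\end{teo}
\begin{proof}
Let $O_p$ and $O_{p'}$ denote the largest normal $p$-subgroup and $p'$-subgroup. Since $\Gamma$ embeds in $\prod_p\Gamma/O_{p'}(\Gamma)$, we may assume that $O_{p'}(\Gamma)=1$ for some $p$. Put $P=O_p(\Gamma)$ and $Q=\Gamma/P$. Then $Z\subset P$.

By \cite[Lemma 1.2.5]{HH}, $Q$ acts faithfully on the Frattini quotient $P/\Phi(P)$. As $O_p(Q)=1$ and $Z$ is central, $Q$ acts faithfully on the sum of the composition factors of $W=P/Z\Phi(P)$. By (\ref{rank}) and Lemma \ref{degree},
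$$\dim W\le m+e,\qquad \ell(\Gamma)\le\ell(Q)+e+1.$$

Let $p$ be odd, so that $e\le\lfloor m/2\rfloor$. If $m\ge3$, Theorem \ref{newman} gives $\ell(Q)\le m+\lfloor m/2\rfloor+1$. If $m=2$, then $\dim W\le2$ or $p=\dim W=3$, so $\ell(Q)\le4$. If $m\le1$, then $\ell(Q)\le1$ and $e=0$. In each case $\ell(\Gamma)\le2m+2$.

Let $p=2$, so that $e=m$. We may assume that $\ell(Q)\ge m+2$. By Lemma \ref{linear}, $W$ has an exceptional composition factor $V$ of dimension $6$. Moreover, either $m=3$ and $W=V$, or $m=4$ and $\ell(Q)=6$.

In both cases $Q$ has a normal subgroup $B\supset Q^{(4)}$ of order $27$, and a quaternion subgroup $Q_8$ whose involution $\iota$ inverts $B/Z(B)$. In particular $B=[B,\iota]$. For $m=3$ this follows at once from Lemma \ref{linear}. For $m=4$ the other composition factors have dimension at most $2$, so $Q''$ acts trivially on them and faithfully on $V$. The image of $Q''$ in $GL_2(\F_3)$ is the quaternion group, so $Q''\cong B\rtimes Q_8$.

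\medskip\noindent{\it Claim: $B$ acts trivially on every chief factor $N_1/N_0$ of $\Gamma$ with $N_1\subset P^{(m-2)}$.}
\medskip

The normal $2$-subgroup $P$ centralizes $N_1/N_0$, so $Q$ acts on it. If the claim fails, $\iota$ acts nontrivially. Let $S$ be the preimage of $Q_8$ in $\Gamma$. The nontrivial normal subgroup $[N_1/N_0,\iota]$ of the $2$-group $S/N_0$ contains a central subgroup $C$ of order $2$. By Lemma \ref{degree}, $S/N_0$ has an irreducible representation of degree at most $2^m$ in which the generator of $C$ acts as $-1$.

Decompose this representation into eigenspaces of $N_1/N_0$. The characters that occur are nontrivial on $C$, so none is fixed by $\iota$. Every nontrivial subgroup of $Q_8$ contains $\iota$, hence there are at least $8$ eigenspaces. Each is a representation of $P$ that is nontrivial on $P^{(m-2)}$, so it has dimension at least $2^{m-2}$ by Taketa's theorem. The degree is thus at least $2^{m+1}$, a contradiction. This proves the claim.

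\medskip
Let $\tilde B$ be a Sylow $3$-subgroup of the preimage of $B$ in $\Gamma$, and let $D=C_\Gamma(P^{(m-2)})$. By the claim and coprime action, $\tilde B\subset D$. Since $D$ is normal, it also contains $[P,\tilde B]$.

If $m=3$, then $W=[W,B]$, so $P=[P,\tilde B]Z\subset D$. Thus $P'$ is central in $P$, and $\ell(\Gamma)\le6+2$.

If $m=4$, then $\Gamma^{(4)}\subset DP$, so $\Gamma^{(9)}\subset DP^{(5)}=D$. Also $\Gamma^{(6)}\subset P$, so $\Gamma^{(8)}\subset P''$. Hence $\Gamma^{(9)}$ lies in the abelian group $D\cap P''$, and $\ell(\Gamma)\le10$.
\end{proof}

\begin{coro}\label{semi}
Let a finite solvable group $\Gamma$ act on a unirational field $M$ of transcendence degree at most $m$, and semilinearly on an $M$-space $W$ of dimension $d\ge1$. Then $\Gamma^{(2m+2d)}$ acts trivially on $M$ and on $W$.
\end{coro}
\begin{proof}
The fraction field of the symmetric algebra of $W$ is $M_1(t)$, where $M_1$ is its subfield of degree $0$ and $0\ne t\in W$. The image of $\Gamma$ in $\Aut M_1(t)$ belongs to $\mathcal C_{m+d-1}$.
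\end{proof}

\section{Solvable Groups}

The \emph{rank} of a subfield $M\subset K$ is the dimension of the $K$-span of the differentials $df$, $f\in M$.

\begin{lem}\label{initial}
Let $M\subset K$ have rank $m$ and be invariant under a finite solvable group $\Gamma$ of formal diffeomorphisms. If $\nu(M^*)=0$, then $M$ is unirational of transcendence degree at most $m$. Otherwise $\Gamma^{(2m)}$ acts trivially on $M$.
\end{lem}
\begin{proof}
If $\ini(f_1),\dots,\ini(f_s)$ are algebraically independent, the wedge product of their differentials is nonzero. It is then the initial form of $df_1\wedge\dots\wedge df_s$. So the field generated by the initial forms of $M^*$ has transcendence degree at most $m$. If $\nu(M^*)=0$, the map $\ini$ is an isomorphism of $M$ onto this field.

Otherwise this field is $M_0(t)$, where $M_0$ consists of $0$ and the initial forms of degree $0$, and $t$ is an initial form of least positive degree. The group $\Gamma$ acts on $M_0(t)$ through its linear parts, and its image belongs to $\mathcal C_{m-1}$. By Theorem \ref{finite}, $\Gamma^{(2m)}$ fixes all the initial forms.

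If $\sigma\in\Gamma$ acts nontrivially on $M$, then $\sigma f=\lambda f$ for some $f\in M^*$ and some root of unity $\lambda\ne1$. Then $\sigma$ does not fix $\ini(f)$, so $\sigma\notin\Gamma^{(2m)}$.
\end{proof}

The use of algebraic closures, and of linear actions over fields of first integrals, follows \cite{MR,Ri}. For the next proposition, let $\G=U\rtimes\Gamma$ be a solvable group of formal diffeomorphisms, where $\Gamma$ is finite and $U$ consists of unipotent elements. Then
$$\G^{(j)}=U_j\rtimes\Gamma^{(j)},\qquad\text{where }\ U_j=U\cap\G^{(j)},\quad U_{j+1}=[U_j,\G^{(j)}].$$
We call a subfield of $K$ \emph{admissible} if it is invariant under $\G$ and under $\log\varphi$ for all $\varphi\in U$.

\begin{prop}\label{ind}
If $M$ is admissible of rank $m$, then $U_{2m+1}$ acts trivially on $M$.
\end{prop}
\begin{proof}
We use induction on $m$. We may assume that $U$ acts nontrivially on $M$, which excludes $m=0$. Let $A$ be the last term of the derived series of $U$ that acts nontrivially on $M$. Put
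$$\mathfrak a=\{(\log\varphi)|_M\mid\varphi\in A\},\qquad M'=\{f\in M\mid Xf=0\text{ for all }X\in\mathfrak a\}.$$
The field $M'$ is $\G$-invariant. Differentiating $X(\psi^tf)=0$ for $\psi\in U$ and $f\in M'$, we see that it is admissible. Let $m'$ be its rank and $d=m-m'$.

Let $N$ be the group of the $\varphi\in U$ that act trivially on $M'$ and commute with $A$ on $M$. It is normal in $\G$, and it contains $A$ by Lemma \ref{log}. Let $E$ be the $M'$-span of the derivations $(\log\varphi)|_M$, $\varphi\in N$. By the same lemma, the elements of $E$ vanish on $M'$ and commute with $\mathfrak a$. The group $\G$ acts semilinearly on $E$ by conjugation.

We have $1\le\dim_{M'}E\le d$. Indeed, let $Y_1,\dots,Y_s\in E$ be a maximal $M$-independent family. Then $\det(Y_if_j)\ne0$ for suitable $f_1,\dots,f_s\in M$. So the $Y_i$ give $K$-independent linear forms on the span of $dM$ that vanish on $dM'$, and $s\le d$. If $Y=\sum a_iY_i\in E$ with $a_i\in M$, the bracket with $X\in\mathfrak a$ gives $X(a_i)=0$. Thus $a_i\in M'$.

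In particular $m'<m$, and by induction $U_{2m'+1}$ acts trivially on $M'$.

\medskip\noindent{\it Claim: $\G^{(2m)}$ acts trivially on $M'$ and on $E$.}
\medskip

Suppose first that $\nu$ is nontrivial on $M'$. By Lemma \ref{initial}, the whole group $H=\G^{(2m'+1)}$ acts trivially on $M'$, hence linearly on $E$. If $\dim E\ne2$, Theorem \ref{newman} shows that $H^{(2d-1)}=\G^{(2m)}$ acts trivially on $E$.

Let $\dim E=2$, and let $\bar H$ be the image of $H$ in $PGL(E)$. The kernel of $H\to\bar H$ is normal in $\G$. If $\bar H\cong S_4$, conjugation gives a homomorphism $\G\to\Aut(S_4)=S_4$ that is surjective on $H$. This is impossible, because $H\subset\G'$. So $\bar H$ is metabelian and $H^{(3)}$ acts trivially on $E$. Since $2d-1\ge3$, the claim follows in this case.

Suppose now that $\nu$ is trivial on $M'$. Each $\varphi\in U_{2m'+1}$ acts on $E$ by an $M'$-linear map $T$, and we show that $T$ is unipotent. Let $Y\in\log N$ and $f\in M$. Conjugation by $\varphi$ is unipotent on jets of vector fields, so $\nu\bigl(((T-1)^jY)f\bigr)\to\infty$, where $\nu(0)=\infty$. On the other hand, elements of $K^*$ of distinct orders are $M'$-independent. So $\nu$ takes finitely many values on the finite dimensional $M'$-space $\{Y'f\mid Y'\in E\}$. Hence $((T-1)^jY)f=0$ for large $j$. Taking $f=f_1,\dots,f_s$, we conclude that $T$ is unipotent.

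By Kolchin's theorem, the successive fixed spaces of $U_{2m'+1}$ form a flag
$$0=E_0\subsetneq E_1\subsetneq\dots\subsetneq E_r=E.$$
This flag is $\G$-invariant, and its quotients have dimension at most $d-r+1$. Put $j=2(m'+d-r+1)$, so that $j\ge2m'+2$. By Lemma \ref{initial} and Corollary \ref{semi}, $\Gamma^{(j)}$ acts trivially on $M'$ and on the quotients. The same holds for $U_j\subset U_{2m'+1}$, hence for $\G^{(j)}$. Therefore $\G^{(j+r-1)}$ acts trivially on $E$. Since $j+r-1=2m-r+1\le2m$, the claim is proved.

\medskip
Let $\varphi\in U_{2m}$. It fixes $M'$ and $\mathfrak a\subset E$ pointwise, so $\varphi\in N$ by Lemma \ref{log}. Then $(\log\varphi)|_M$ belongs to $E$, and so it is fixed by $\G^{(2m)}$. By Lemma \ref{log} again, $\varphi$ commutes with $\G^{(2m)}$ on $M$. Thus $U_{2m+1}=[U_{2m},\G^{(2m)}]$ acts trivially on $M$.
\end{proof}

\begin{teo}\label{solv}
Every solvable group of analytic or formal diffeomorphisms of $(\C^n,0)$ has derived length at most $2n+1$. For every $n\ge2$ this value is attained.
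\end{teo}
\begin{proof}
For a group $U\rtimes\Gamma$ as above, take $M=K$. Proposition \ref{ind} gives $U_{2n+1}=1$ and Lemma \ref{initial} gives $\Gamma^{(2n)}=1$. So the bound holds.

For an arbitrary solvable group $\G$, let $G_i$ be the Zariski closure of its group of $i$-jets. The $G_i$ have length at most $\ell(\G)$, and the projections $G_{i+1}\to G_i$ are surjective with unipotent kernel. By Mostow's theorem \cite{Mo}, we can choose a Levi subgroup $R_1$ of $G_1$ and then, inductively, a Levi subgroup $R_{i+1}$ of the preimage of $R_i$. Each $R_{i+1}$ is a Levi subgroup of $G_{i+1}$ and maps isomorphically onto $R_i$. Thus $\varprojlim G_i=U\rtimes R$, where $U$ is the limit of the unipotent radicals and $R\cong R_1$.

Since $R$ is reductive and solvable, its identity component is a torus $T$. Moreover $R=T\Gamma_0$ for some finite subgroup $\Gamma_0$ \cite[Lemme 5.11]{BS}. Let $\Gamma_j$ be the finite group generated by $\Gamma_0$ and the $j!$-torsion of $T$. The increasing union of the groups $U\rtimes\Gamma_j$ has length at most $2n+1$, and its image in every $G_i$ is Zariski dense. Hence $\ell(G_i)\le2n+1$ for all $i$, and $\ell(\G)\le2n+1$.

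Analytic groups of length $2n+1$ are constructed for every $n\ge2$ in \cite{Ri}.
\end{proof}

\section{Groups with a Dicritic Element}

From now on $F$ is dicritic and $X=\log F=f\vec R+\cdots$, where $\vec R$ is the radial vector field and $\deg f=k$. The space $\mathfrak z$ and the integer $\mu$ are those of the introduction. By Lemma \ref{log}, a germ $G\in\Diff_1(\C^n,0)$ commutes with $F$ if and only if $[X,\log G]=0$. The first step of the next proof is Proposition 4.2 of \cite{Br}.

\begin{prop}\label{formal}
The space $\mathfrak z$ is the set of formal vector fields of order at least $2$ that commute with $X$. It is an abelian Lie algebra of dimension at most $\binom{n-1+\mu}{\mu}$. Its nonzero elements have initial term $g\vec R$, with $g$ a homogeneous polynomial of degree $k$.
\end{prop}
\begin{proof}
Let $Y\ne0$ commute with $X$, and let its initial term $Y_0$ have degree $s+1$. Then
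$$0=[f\vec R,Y_0]=sfY_0-Y_0(f)\vec R.$$
If $s\ge1$, this gives $Y_0=g\vec R$. The same is automatic if $Y\in\mathfrak z$. Since the components of $\vec R$ are coprime, $g$ is a polynomial. The equation now reads $(s-k)fg=0$, so $s=k$.

Suppose that $X\wedge Y\ne0$. Let $\Omega$ be its initial term, with coefficients of degree $w+2$. Then $w\ge2k$. From $L_X(X\wedge Y)=0$ we get
$$0=L_{f\vec R}\,\Omega=wf\Omega-\vec R\wedge i_{df}\Omega.$$
Hence $\Omega=\vec R\wedge W$ for a rational vector field $W$. By Euler's identity, $\vec R\wedge i_{df}\Omega=kf\Omega$. So $(w-k)f\Omega=0$, a contradiction. Thus $Y=hX$ with $h\in K$, and $[X,Y]=0$ means that $X(h)=0$. Any two such fields commute.

We have $F_i-z_i=X(u_i)$, where $u_i=z_i+\frac12X(z_i)+\cdots$, and the Jacobian matrix of $u$ is invertible. So the components of $X$ and those of $F-\id$ generate the same ideal of $\Oh$. Write $X=bX_*$, where the components of $X_*$ are coprime. Then $\nu(b)=\mu$. Every nonzero $Y\in\mathfrak z$ is $cX_*$ with $c\in\Oh$, and $\nu(c)=\mu$ because $Y$ and $X$ have the same order. The linear map that sends $Y$ to the part of degree $\mu$ of $c$ is therefore injective.
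\end{proof}

The bound is attained by $X=f\vec R$. For this field $\mu=k$, and $\mathfrak z$ consists of all $g\vec R$ with $g$ homogeneous of degree $k$.

Let $X_{k+2}$ be the term of degree $k+2$ of $X$. Expanding $X=bX_*$, we see that $\ini(b)$ divides $f$ and all coefficients of $\vec R\wedge X_{k+2}$. The genericity conditions of \cite{Br,MS} ask that $f$ be coprime to one of these coefficients, so they imply $\mu=0$.

\section{Convergent Centralizers}

\begin{teo}\label{cent}
If $X$ diverges, then $\mathcal Z(F)$ is generated by $\exp(X/q)$ for some integer $q\ge1$. If $X$ converges, then all elements of $\mathfrak z$ converge and $\exp:\mathfrak z\to\mathcal Z(F)$ is a group isomorphism. Moreover $1\le\dim\mathfrak z\le\binom{n-1+\mu}{\mu}$.
\end{teo}

The proof adapts the transition maps of \'Ecalle and Voronin \cite{Ec,Vo} to the dicritic petals of \cite[Theorem 5.3]{Br}. These petals also move the coordinates along the exceptional divisor, which must be taken into account.

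\medskip
\begin{proof}
The dimension bound is in Proposition \ref{formal}. We blow up the origin and use the chart $z=(x,xv)$, $v\in\C^{n-1}$. We keep the same names for lifted objects. Fix a small ball $B$, centered at a point $v_0$, on whose closure $f(1,v)\ne0$. We shrink $B$ a finite number of times below, independently of the elements of $\mathcal Z(F)$.

A formal series in $z$ converges if its lift converges near $(0,v_0)$. Indeed, a polynomial of degree at most $j$ that is bounded by $C^j$ on a fixed polydisc has coefficients bounded by $C_1^j$, with $C_1$ independent of $j$.

The lift of $X$ is $x^{k+1}$ times a vector field with coefficients in $\mathcal O(B)[[x]]$, whose $\partial_x$-component is $f(1,v)+O(x)$. This field is transverse to $\{x=0\}$. Hence each function in $\mathcal O(B)$ extends uniquely to a first integral in $\mathcal O(B)[[x]]$, and the extension converges if $X$ does.

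Let $Y=hX\in\mathfrak z$ have initial term $g\vec R$. Then $h=Y(x)/X(x)$ is the first integral that extends
$$\eta_Y(v)=g(1,v)/f(1,v).$$
The map $Y\mapsto\eta_Y$ is linear and injective. If $X$ converges, then so do the lift of $h$ and the field $Y$. Together with Proposition \ref{formal}, this settles the convergent case. We now assume that $X$ diverges.

\medskip\noindent{\it Preparation.}
Put $N=4k+2$. Replace $x$ by $(-kf(1,v))^{1/k}x$. Replace each $v_i$ by the first integral extending it, truncated modulo $x^N$. In these holomorphic coordinates
$$X=X_0+O(x^N),\qquad X_0=x^{k+1}a(x,v)\partial_x,\qquad a(0,v)=-1/k,$$
with $a$ holomorphic. Also $Y=\eta_Y(v)X_0+O(x^N)$ for every $Y\in\mathfrak z$.

Let $\tau$ be the termwise primitive in $x$ of $1/(x^{k+1}a)$. It may contain a term $\lambda(v)\log x$, and $\tau=x^{-k}(1+o(1))$ on sectors. If $G=\exp Y\in\mathcal Z(F)$ and $\eta=\eta_Y$, then $G=\exp(\eta X_0)+O(x^N)$. Hence
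\begin{equation}\label{approx}
\tau\circ G=\tau+\eta(v)+O(x^{N-k-1}),\qquad v\circ G=v+O(x^N).
\end{equation}
For $G=F$ we have $\eta=1$.

\medskip\noindent{\it Sectorial coordinates.}
For $j$ modulo $2k$ and small $\varepsilon$, let
$$S_j=\{0<|x|<\varepsilon,\ |\arg x-j\pi/k|<3\pi/(4k)\}.$$
The function $\zeta=x^{-k}$ satisfies $\zeta\circ F=\zeta+1+O(x)$. Let $j$ be even, and let $(x_l,v_l)$, $l\ge0$, be the orbit of a point of $S_j\times B$. By induction on $l$ we have $\zeta_l=\zeta_0+l(1+\delta_l)$ with $|\delta_l|\le1/10$, and $v_l$ stays in a slightly larger ball. Indeed, these conditions give $|\arg\zeta_l|<3\pi/4$ and $|\zeta_l|\ge c(|\zeta_0|+l)$ for a constant $c>0$. Therefore
$$\sum_l|x_l|^s=O(|x_0|^{s-k})\qquad\text{for }s>k,$$
which controls the total displacement of $v$. For odd $j$ the same holds for backward orbits.

By (\ref{approx}), the limit
$$\Phi_j=(w_j,u_j)=\lim\,(\tau\circ F^l-l,\ v\circ F^l)$$
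exists on $S_j\times B$, where $l\to+\infty$ for even $j$ and $l\to-\infty$ for odd $j$. It is holomorphic and $\Phi_j=(\tau,v)+O(x^{2k+1})$. Apply (\ref{approx}) at the points of an orbit and use $GF^l=F^lG$. We obtain, for every $G\in\mathcal Z(F)$,
\begin{equation}\label{trans}
\Phi_j\circ G=(w_j+\eta(u_j),\,u_j).
\end{equation}
This holds on slightly smaller sectors and balls, when $|x|$ is small in terms of $G$.

After a slight shrinking, $(\tau,v)$ are coordinates on these domains. By Cauchy's estimates, in these coordinates $D\Phi_j=I+O(x^{2k+1})$. So $\Phi_j$ is injective on convex subsets. Let $X_j$ be the vector field defined by $X_jw_j=1$ and $X_ju_j=0$. Since $\partial_v\tau=O(x^{-k})$, its components in the coordinates $(x,v)$ are $O(x^{k+1})$. Changing the branch of $\log x$ adds a function of $u_j$ to $w_j$, and does not change $X_j$.

\medskip\noindent{\it Transition maps.}
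Consider the overlap of $S_j$ and $S_{j+1}$ around $\arg x=(2j+1)\pi/(2k)$, with the same branch of $\log x$ for both charts. The map $T_j=\Phi_{j+1}\circ\Phi_j^{-1}$ is defined on
$$\{\pm\operatorname{Im}w>2|\operatorname{Re}w|+r\}\times B$$
for a suitable sign and large $r$. By (\ref{trans}) it commutes with $(w,u)\mapsto(w+1,u)$, and $T_j-\id$ tends to $0$ at infinity. Hence $T_j$ extends to the product of a half-plane with $B$, and
$$T_j(w,u)=(w+\alpha,\,u+\beta),\qquad(\alpha,\beta)=\sum_{l\ge1}(\alpha_l(u),\beta_l(u))\,e^{\pm2\pi ilw}.$$

Suppose that all $T_j$ are the identity. Then the $X_j$ glue to a holomorphic vector field on $\{0<|x|<\varepsilon\}\times B$. It is $O(x^{k+1})$, so it extends across $x=0$. By (\ref{trans}) its time-one map is $F$. By uniqueness of the logarithm it equals $X$, so $X$ converges, contrary to our assumption.

Thus some $T_j$ is not the identity. Let $l$ be the least index with $(\alpha_l,\beta_l)\not\equiv0$, and let $G\in\mathcal Z(F)$. By (\ref{trans}), $T_j$ commutes with $(w,u)\mapsto(w+\eta(u),u)$. This means that
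$$\beta(w+\eta(u),u)=\beta(w,u),\qquad\alpha(w+\eta(u),u)-\alpha(w,u)=\eta(u+\beta)-\eta(u).$$
Comparing the coefficients of $e^{\pm2\pi ilw}$, we find
$$(e^{\pm2\pi il\eta}-1)\beta_l=0,\qquad(e^{\pm2\pi il\eta}-1)\alpha_l=d\eta(\beta_l).$$
If $e^{2\pi il\eta}\not\equiv1$, the first equation gives $\beta_l=0$, and then the second gives $\alpha_l=0$. So $\eta$ is a constant in $\frac1l\Z$, and $\log G=\eta X$.

These constants form a subgroup of $\frac1l\Z$ that contains $1$. It equals $\frac1q\Z$ for some integer $q\ge1$.
\end{proof}

\begin{coro}\label{one}
Every abelian subgroup of $\Diff_1(\C^n,0)$ containing $F$ lies in $\{\exp tX\mid t\in\C\}$, except when $X$ converges and has a nonconstant meromorphic first integral $h$ with $hX$ holomorphic. In that case $\mathcal Z(F)$ is a counterexample. The exception does not occur if the fixed set of $F$ contains no hypersurface through $0$.
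\end{coro}
\begin{proof}
Such a subgroup lies in $\mathcal Z(F)$, which is abelian. By Theorem \ref{cent}, $\mathcal Z(F)$ fails to lie in the one-parameter group exactly when $X$ converges and $\dim\mathfrak z>1$. If the fixed set contains no hypersurface through $0$, then $\mu=0$ and $\dim\mathfrak z=1$.
\end{proof}

Both cases of Theorem \ref{cent} occur for every $n$. The germ $\exp(f\vec R)$ is in the second. If $\phi\in\Diff_1(\C,0)$ has a divergent generator, then $z\mapsto(\phi(z_1)/z_1)\,z$ is in the first. Finally, the dicritic hypothesis cannot be removed.

\begin{prop}
There is a divergent formal vector field $X$ of order $2$ in $(\C^3,0)$ such that $\exp tX$ converges for every rational $t$.
\end{prop}
\begin{proof}
Let $P_j(s)$ be the Taylor polynomial of degree $N_j$ of $e^{2\pi i\,j!\,s}$. Choose the increasing sequence $N_j$ so that $\sqrt{N_j!}\,|P_j(s)-e^{2\pi i\,j!\,s}|\le1$ for $|s|\le j+1$. Put
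$$u(x,y)=\sum_{j\ge1}\sqrt{N_j!}\;x^{2N_j}P_j(y/x^2),\qquad X=x^2\Bigl(\partial_y+\frac{\partial u}{\partial y}\,\partial_z\Bigr).$$
The coefficient of $x^{2N_j-2}y$ in $u$ is $2\pi i\,j!\sqrt{N_j!}$, so $X$ diverges. Its flow is
$$\exp tX=\bigl(x,\ y+tx^2,\ z+u(x,y+tx^2)-u(x,y)\bigr).$$
Let $t$ be rational. For large $j$ we have $j!\,t\in\Z$ and $|t|\le j$, so $\sqrt{N_j!}\,|P_j(s+t)-P_j(s)|\le2$ on $|s|\le1$. By Cauchy's estimates the coefficients of $\exp tX$ are bounded, and it converges.
\end{proof}

\end{document}
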